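\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,algorithm,algorithmic,cite}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\S{\mathcal{S}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\1{\mathbf{1}}

\begin{document}
\title{The Exact Sampling Cost of Sequential Support Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers the recovery of $s$ coordinates with law $P_1$ among $n-s$ coordinates with law $P_0$ from adaptively collected samples. Malloy and Nowak showed that, for sparse problems and coordinate-wise procedures, the required number of samples per dimension is $\log(s)/D(P_0\|P_1)$ up to a factor $1+o(1)$. We determine this number up to an \emph{additive} $o(1)$, over \emph{all} adaptive procedures. For every $1\le s\le n/2$, the best probability of exact recovery from $M$ samples is $\P(T\le M)+o(1)$ for an explicit random variable $T$. When $s\to\infty$, the fluctuations of $T$ are, under mild conditions, a weighted sum of two independent Gumbel variables. For sparse problems we also find the least expected number of samples at error probability $\delta$. It lacks the $\log(1/\delta)$ term that coordinate-wise procedures must pay. The bounds are attained by a procedure called \emph{Balanced Thresholding}. A version that knows neither distribution attains the first-order limit with no monotone likelihood ratio assumption, and attains the exact limit under a weak regularity condition.
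\end{abstract}

\section{Introduction}
Many screening tasks ask which members of a large population behave differently from the rest, when each member can be measured repeatedly and every measurement is noisy. In the standard model there is an unknown set $\S\subset\{1,\dots,n\}$ of size $s$, and the samples of coordinate $i$ are independent with law
\begin{equation}\label{eq:model}
Y_{i,j}\sim\begin{cases}P_0,& i\notin\S,\\ P_1,& i\in\S,\end{cases}\qquad j=1,2,\dots
\end{equation}
We call the elements of $\S$ \emph{signals} and the other coordinates \emph{nulls}. The task is to find $\S$ exactly.

If the samples are allocated in advance, the number $m$ of samples per dimension must grow like $\log n$. Malloy and Nowak \cite{MN} showed that sequential allocation reduces this to $\log s$. Write $D_0=D(P_0\|P_1)$. Their main theorem states that Sequential Thresholding succeeds with probability tending to one if $\lim m/\log s>1/D_0$. It assumes that $P_0$ and $s$ are known, that a statistic with monotone likelihood ratio is available, that the log-likelihood ratio has finite variance, and that $s\to\infty$ with $s<n/\log^2n$. They gave a matching lower bound for procedures that apply one test separately to each coordinate, and they left higher-order optimality open. This paper finds the optimum to within $o(1)$ samples per dimension, with no restriction on the procedure.

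\subsection{Main Contributions}
There are four results.
\begin{enumerate}
\item We define a random variable $T$ from two one-dimensional stopping problems, and show that no adaptive procedure recovers $\S$ with fewer than $T-o(n)$ samples, except with vanishing probability (Thm.~\ref{thm:lower}). This holds for all $1\le s\le n/2$ and needs only finite divergences.
\item Balanced Thresholding recovers $\S$ after $T+o(n)$ samples (Thm.~\ref{thm:upper}). Together these results give the optimal success probability at every budget (Cor.~\ref{cor:exact}).
\item For a budget in expectation, as in \cite{MN}, and $s=o(n/\log n)$, we find the optimal $m$ up to $o(1)$ (Thm.~\ref{thm:mean}). Coordinate-wise procedures miss it by a diverging amount.
\item For $s\to\infty$ and $s\le n/3$, these limits are attained without knowledge of $P_0$ or $P_1$, under a weak regularity condition. For $s=o(n)$ the first-order limit is attained without that condition (Thm.~\ref{thm:blind}).
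\end{enumerate}
Table~\ref{tab} shows the results in the sparse case. There $\gamma$ is Euler's constant and $\kappa_0$ is the overshoot constant of Lemma~\ref{lem:m}. For comparison, the finite-sample guarantee of \cite{MN} for Sequential Thresholding exceeds $\log(s)/D_0$ by at least a constant times $(\log s)^{2/3}$, however that procedure is tuned.

\begin{table}[h]
\caption{Samples per dimension for $s\to\infty$, $s<n/\log^2 n$, under condition (N) of Sec.~\ref{sec:form}}\label{tab}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
\hline\hline
coordinate-wise \cite{MN} & $(1+o(1))\log(s)/D_0$ & necessary\\ \hline
Sequential Thresholding \cite{MN} & $(1+o(1))\log(s)/D_0$ & sufficient\\ \hline
all procedures, hard budget & $(\log s+\kappa_0+x)/D_0$ & best success probability tends to $\exp(-e^{-x})$\\ \hline
all procedures, expected budget & $(1-\delta)(\log s+\gamma+\kappa_0)/D_0+o(1)$ & necessary and sufficient for error $1/n\le\delta\to0$\\ \hline
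\end{tabular}
\end{table}

\subsection{Motivation}
The genetic screen discussed in \cite{MN} has $s\approx100$, so that $\log s\approx4.6$. At this scale the constant term is comparable to the leading one. Read in the other direction, a first-order result determines the sparsity that a given budget can handle only up to a factor $s^{o(1)}$, whereas Table~\ref{tab} determines it up to a factor $1+o(1)$. In such screens the law of the signals is also rarely known, so it matters whether the optimum can be reached without it.

\subsection{Related Work}
Sequential search among many locations goes back to Posner \cite{Posner}. The work closest to ours is \cite{MN}. Castro \cite{Castro} proved lower bounds for arbitrary adaptive sensing in Gaussian noise. Xing and Fellouris \cite{XF23} gave multistage tests that are first-order optimal without a sparsity assumption. For bits observed through symmetric noise, Wang \emph{et al.} \cite{Wang} and Gu, Li and Xu \cite{GLX} found the leading constant, over all adaptive algorithms, for the related threshold problem, and \cite{GLX} also treats counting. None of these results goes beyond the leading term.

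A second line of work fixes $n$ and lets the error probability vanish. It includes first-order optimal policies that exploit a known number of signals \cite{CZ,SF}, recent extensions \cite{XF26,TFM}, and search for a target of unknown law \cite{NV}. Liu and Song \cite{LS} prove optimality up to a bounded additive term when all streams are observed at every step. These results do not address growing $n$.

Several ingredients of our proofs come from earlier work. The one-sided stopping problem of Appendix~\ref{app:one} and its overshoot constants are classical \cite{Lorden,Siegmund}; see also \cite{LT}. Bounding the cost of a greedy rule by the times at which inferior alternatives cross the minimum of the best one is the method of Li, Fan and Hong \cite{LFH} in ranking and selection. Our inequality (\ref{eq:path}) is a two-sided form of it. The search step of Sec.~\ref{sec:blind} is modeled on Sequential Thresholding. Saving a factor $1-\delta$ by sometimes taking no samples is familiar from variable-length coding \cite{PPV}. The main new step is the lower bound, which identifies the joint law of two quantities attached to an arbitrary procedure. It was suggested by Meyer's time-change theorem for point processes \cite{Meyer}, although the proof does not use that theorem.

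\subsection{Organization}
Sec.~\ref{sec:form} states the problem and defines $T$. Sec.~\ref{sec:limits} gives the lower bound. Sec.~\ref{sec:BT} presents Balanced Thresholding and the exact limits. Sec.~\ref{sec:blind} treats unknown distributions. The longer proofs are in the appendices.

\section{Problem Formulation}\label{sec:form}
The distributions $P_0\ne P_1$ are fixed and mutually absolutely continuous. Put $\ell=\log(dP_1/dP_0)$, with natural logarithms. We assume that $D_0=-\E_0\ell$ and $D_1=\E_1\ell$ are finite. The sparsity $s=s_n\in[1,n/2]$ is known, and $q=n-s$. Limits are taken as $n\to\infty$ unless stated otherwise. The letters $c,C$ denote positive constants that depend only on $P_0,P_1$. The \emph{mirror image} of a statement is obtained by exchanging $P_0$ with $P_1$, nulls with signals, $q$ with $s$, and $\ell$ with $-\ell$.

\begin{definition}
\emph{Adaptive procedure.} At each step the procedure either reads the next sample of a coordinate of its choice, or stops and outputs a set $\hat\S$. Its choices may depend on all earlier samples and on independent randomness. The total number of samples read is $N$, and $\P_e=\P(\hat\S\ne\S)$.
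\end{definition}

We take $\S$ uniform among sets of size $s$. Permuting the coordinates at random shows that this is equivalent to the worst case over $\S$. A procedure is \emph{coordinate-wise} if it applies the same test independently to each coordinate.

\begin{definition}
\emph{Optimal performance.} Let $p^*(M)$ be the supremum of $\P(\hat\S=\S)$ over procedures with $N\le M$ always. Let $m^*(\delta)$ be the infimum of $\E N/n$ over procedures with $\P_e\le\delta$.
\end{definition}

\begin{definition}
\emph{One-sided costs.} For $\beta>0$, with $\tau\ge0$ ranging over randomized stopping times for a single coordinate,
\[
m_0(\beta)=\inf\{\E_0\tau:\P_1(\tau<\infty)\le\beta\},\qquad
m_1(\beta)=\inf\{\E_1\tau:\P_0(\tau<\infty)\le\beta\}.
\]
\end{definition}

Thus $m_0(\beta)$ is the cost of discarding a null when a signal may be discarded with probability at most $\beta$. Both functions vanish for $\beta\ge1$.

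\begin{definition}
\emph{Recovery time.} Let $B_0$ and $B_1$ be independent, distributed as the minimum of $s$ and of $q$ independent uniform variables on $(0,1)$, respectively. Set
\begin{equation}\label{eq:T}
T=q\,m_0(B_0)+s\,m_1(B_1).
\end{equation}
\end{definition}

For a single coordinate let $L_t=\sum_{j\le t}\ell(Y_j)$ and $\tau_a=\inf\{t\ge0:L_t\le-a\}$. For $a>0$ let $R_a=-a-L_{\tau_a}$ be the overshoot. The following condition is used only to obtain closed forms.

\smallskip
\noindent\textbf{(N)} $\E_0\ell^2$ and $\E_1\ell^2$ are finite, and $\ell$ is not concentrated on $d\mathbb Z$ for any $d>0$.
\smallskip

Under (N), renewal theory shows that as $a\to\infty$ the $\P_0$-law of $R_a$ converges to that of a variable $R$, and that $\E_0R_a\to\E R<\infty$ \cite[Ch.~VIII]{Siegmund}. Put $\kappa_0=\E R+\log\E e^{-R}$, and let $\kappa_1$ be its mirror image.

\begin{lem}\label{lem:m}
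\emph{Size of the one-sided costs.} For $j=0,1$ and $0<\beta\le\beta'\le1$,
\begin{equation}\label{eq:bilip}
c\log(\beta'/\beta)\le m_j(\beta)-m_j(\beta')\le C\log(\beta'/\beta).
\end{equation}
As $\beta\to0$ we have $D_jm_j(\beta)\sim\log(1/\beta)$, and under (N) we have $D_jm_j(\beta)=\log(1/\beta)+\kappa_j+o(1)$.
\end{lem}
\begin{proof} The proof is in Appendix~\ref{app:one}. \end{proof}

\section{Limits of Adaptive Recovery}\label{sec:limits}
The lower bound applies to the random number of samples itself, so it serves for both kinds of budget.

\begin{thm}\label{thm:lower}
\emph{Limitation of adaptive procedures.} For any sequence of adaptive procedures, $(B_0,B_1)$ can be defined on the same probability space as the procedure in such a way that, for every $\epsilon>0$,
\[
\P\big(\hat\S=\S,\ N<T-\epsilon n\big)\to0 .
\]
\end{thm}
\begin{proof} The proof is in Appendix~\ref{app:lower}. \end{proof}

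The idea is to follow the total likelihood ratio of the coordinates that still look null. A procedure can succeed only after the last signal has left this pool. For large $s$, the normalized total at that moment is nearly exponential, \emph{whatever the sampling rule}. The same holds for the coordinates that still look like signals, and the two variables are nearly independent. Driving the two totals down to these values costs the two terms of (\ref{eq:T}).

\begin{cor}\label{cor:lower}
\emph{Limitation under a hard budget.} For any sequence $M=M_n$, $\ p^*(M)\le\P(T\le M)+o(1)$.
\end{cor}
\begin{proof}
The density of $\log B_0$ at $\log\beta$ is $s\beta(1-\beta)^{s-1}\le1$. Conditioning on $B_1$ and using (\ref{eq:bilip}) and $q\ge n/2$ gives
\begin{equation}\label{eq:anti}
\sup_M\P(|T-M|\le\epsilon n)\le C\epsilon .
\end{equation}
By Thm.~\ref{thm:lower}, $p^*(M)\le\P(T\le M+\epsilon n)+o(1)$. Now let $\epsilon\to0$.
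\end{proof}

\section{Balanced Thresholding}\label{sec:BT}
\subsection{Details of Balanced Thresholding}
The procedure runs a sequential probability ratio test on each coordinate and moves the two thresholds apart in small steps. The number of coordinates at the upper threshold decides which threshold moves. If there are fewer than $s$, a signal has been missed, and the lower threshold is lowered. Otherwise the upper threshold is raised. Small random offsets break ties. Alg.~\ref{alg:BT} is written for a general score $f$; in this section $f=\ell$.

\begin{algorithm}[h]
\caption{Balanced Thresholding}\label{alg:BT}
\begin{algorithmic}
\STATE input: sparsity $s$, score $f$
\STATE initialize: $\zeta=1/\log n$, $a=0$, $b=1$, $\hat\S=\emptyset$; for each $i$, $F_i=0$ and $\xi_i$ independent uniform on $(0,\zeta)$
\LOOP
\STATE \textbf{measure}: for each $i$, while $\xi_i-a<F_i<b-\xi_i$, read a sample $Y$ of coordinate $i$ and add $f(Y)$ to $F_i$
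\STATE \textbf{threshold}: $H=\{i:F_i\ge b-\xi_i\}$; if $|H|=s$, set $\hat\S=H$
\STATE \textbf{balance}: if $|H|<s$, add $\zeta^2$ to $a$; otherwise add $\zeta^2$ to $b$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

With a hard budget, the procedure outputs its current estimate when it would next exceed the budget. It makes no other use of the budget. For the unlimited run, let $N^\circ$ be the number of samples read by the end of the first pass after which $\hat\S=\S$ forever.

\subsection{Ability of Balanced Thresholding}
\begin{thm}\label{thm:upper}
\emph{Ability of Balanced Thresholding.} For Alg.~\ref{alg:BT} with $f=\ell$, the pair $(B_0,B_1)$ can be defined on the same probability space so that $\P(N^\circ>T+\epsilon n)\to0$ for every $\epsilon>0$.
\end{thm}
\begin{proof} The proof is in Appendix~\ref{app:upper}. \end{proof}

\begin{cor}\label{cor:exact}
\emph{Optimal success probability.} Uniformly over $1\le s\le n/2$ and $M\ge0$,
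\[
p^*(M)=\P(T\le M)+o(1),
\]
and Balanced Thresholding attains this value. If (N) holds and $s\to\infty$, then
\begin{equation}\label{eq:gumbel}
p^*(M)=\P\Big(\frac{q}{D_0}(\log s+\kappa_0+G_0)+\frac{s}{D_1}(\log q+\kappa_1+G_1)\le M\Big)+o(1),
\end{equation}
where $G_0,G_1$ are independent and $\P(G_j\le x)=\exp(-e^{-x})$.
\end{cor}
\begin{proof}
Combine Cor.~\ref{cor:lower}, Thm.~\ref{thm:upper} and (\ref{eq:anti}). The convergence is uniform because the sequences $s_n$ and $M_n$ are arbitrary. If $s\to\infty$, then $(-\log(sB_0),-\log(qB_1))$ converges in law to $(G_0,G_1)$. So (\ref{eq:gumbel}) follows from Lemma~\ref{lem:m} and (\ref{eq:anti}).
\end{proof}

If $s=o(n/\log n)$, the second term in (\ref{eq:gumbel}) is negligible, which gives the third row of Table~\ref{tab}. If $s$ is proportional to $n$, both Gumbel variables contribute. Without (N), Lemma~\ref{lem:m} still gives $T/(n\log s)\to1/D_0$ in probability whenever $s\to\infty$ and $s=o(n)$, since then $s\log n=o(n\log s)$. Thus, with a hard budget any constant factor below the threshold of \cite{MN}, every adaptive procedure fails with probability tending to one.

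\subsection{Budgets in Expectation}
\begin{thm}\label{thm:mean}
\emph{Optimal expected number of samples.} Let $s=o(n/\log n)$, $\delta\to0$ and $\delta\ge1/n$. Then
\[
m^*(\delta)=(1-\delta)\,\E\,m_0(B_0)+o(1).
\]
If also (N) holds and $s\to\infty$, then $m^*(\delta)=(1-\delta)(\log s+\gamma+\kappa_0)/D_0+o(1)$.
\end{thm}
\begin{proof} The proof is in Appendix~\ref{app:mean}. \end{proof}

Coordinate-wise procedures cannot match this. If their false positive and false negative rates are $\alpha$ and $\beta$, then $(1-\alpha)^q(1-\beta)^s\ge1-\delta$ forces $\alpha\le2\delta/q$ and $\beta\le2\delta/s$. Wald's bound $D_0\E_0\tau\ge(1-\alpha)\log(1/\beta)-\log2$ (see \cite[App.~A]{MN}) then gives
\[
m\ge\frac{\log s+\log(1/\delta)}{D_0}-O(1).
\]
An adaptive procedure avoids the term $\log(1/\delta)$ because it can stop once it has found $s$ signals.

Thm.~\ref{thm:mean} also covers bounded $s$ and lattice distributions. As an example, let $P_0$ and $P_1$ be Bernoulli with means $p<1/2$ and $1-p$, and put $r=p/(1-p)$. By Lemma~\ref{lem:h} below, $m_0$ interpolates linearly between the values $m_0(r^k)=k/(1-2p)$, $k\ge0$. For $s=1$ this gives $m^*(\delta)\to\int_0^1m_0=\frac{1}{2(1-2p)^2}$.

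\section{Blind Balanced Thresholding}\label{sec:blind}
When $s\to\infty$, one signal can be found with $o(n)$ samples. It can then be sampled often enough to learn a score.

\subsection{Implementation}
Assume that the $\sigma$-field of the sample space is generated by partitions $\Pi_1,\Pi_2,\dots$, where $\Pi_k$ has at most $k$ cells and is refined by $\Pi_{k+1}$. Such partitions exist for countable alphabets and for $\mathbb R^d$. Let $\ell_k$ equal $\log(P_1(\Delta)/P_0(\Delta))$ on each cell $\Delta\in\Pi_k$ of positive probability.

\begin{definition}
\emph{Regular pair.} The pair $(P_0,P_1)$ is regular if $\E_j\ell^2<\infty$ and $\E_j|\ell_k-\ell|=o(1/\log k)$ as $k\to\infty$, for $j=0,1$.
\end{definition}

Every pair on a finite alphabet is regular. On $\mathbb R$, use the dyadic intervals of length $2^{-r}$ in $[-2^r,2^r)$ and one outer cell, with $r$ as large as $k$ allows. If $\ell$ is Lipschitz and $P_0,P_1$ have finite variance, the error is then $O(k^{-1/2})$. This covers Gaussian shifts and, more generally, natural exponential families at interior parameters.

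\subsection{Details of the Pilot Stage}
Put $g=\lfloor s^{1/8}\rfloor$, and let $d$ denote total variation distance between laws restricted to $\Pi_g$. Every step below uses fresh samples.
\begin{enumerate}
\item Read $\lceil\sqrt n\rceil$ samples of coordinate $1$. Call their empirical law the reference.
\item Draw a coordinate uniformly at random. In rounds $r=1,\dots,\lceil\log^2n\rceil$, read $rg^4$ samples of it, and discard it as soon as the empirical law of a round is within distance $2/g$ of the reference. Repeat, drawing with replacement, until a coordinate survives all rounds.
\item Read $\lceil\sqrt n\rceil$ samples each from coordinate $1$ and from the survivor. Also read one sample from each of $\lceil\sqrt n\rceil$ independent uniform coordinates. Of the first two empirical laws, let $\hat P_0$ be the one closer to the third, and let $\hat P_1$ be the other.
\item With $k=\lceil n^{1/20}\rceil$, $\eta=n^{-1/10}$ and $\theta=1-n^{-1/40}$, define
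\begin{equation}\label{eq:score}
f=\theta\log\frac{\hat P_1(\Delta)+\eta}{\hat P_0(\Delta)+\eta}\qquad\text{on each cell }\Delta\in\Pi_k .
\end{equation}
\end{enumerate}
The blind procedure then runs Alg.~\ref{alg:BT} with this score. Its count $N^\circ$ includes the pilot samples.

\subsection{Ability of the Blind Procedure}
\begin{thm}\label{thm:blind}
\emph{Optimality with unknown distributions.} Let $s\to\infty$ and $s\le n/3$.
\begin{enumerate}
\item[(a)] If $s=o(n)$ and $\liminf m/\log s>1/D_0$, the blind procedure with hard budget $mn$ has $\P_e\to0$. This holds even if $D_1=\infty$.
\item[(b)] If $(P_0,P_1)$ is regular, Thm.~\ref{thm:upper} holds for the blind procedure, which therefore attains $p^*(M)-o(1)$ uniformly in $M$. Under the hypotheses of Thm.~\ref{thm:mean}, error probability $\delta$ is attained with $\E N/n\le m^*(\delta)+o(1)$ by a procedure that uses only $n$, $s$ and $\delta$.
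\end{enumerate}
\end{thm}
\begin{proof} The proof is in Appendix~\ref{app:blind}. \end{proof}

Part (a) reaches the threshold of \cite{MN} without knowledge of $P_0$, without a monotone likelihood ratio and without a variance bound. It also allows every sublinear sparsity that tends to infinity, and it meets the budget on every run.

\section{Conclusion}
Up to $o(n)$ samples, the cost of exact support recovery is the random variable (\ref{eq:T}). No adaptive procedure does better, and Balanced Thresholding does as well. For regular pairs and growing $s\le n/3$, ignorance of the distributions costs nothing at this precision. As in the analysis of Sequential Thresholding in \cite{MN}, we have taken $s$ to be known. We have not determined the constant term of $m^*(\delta)$ beyond $s=o(n/\log n)$, or the cost of unknown distributions when $s$ is bounded.

\begin{thebibliography}{99}
\bibitem{MN} M. L. Malloy and R. D. Nowak, ``Sequential testing for sparse recovery,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014; arXiv:1212.1801.
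\bibitem{Posner} E. C. Posner, ``Optimal search procedures,'' \emph{IEEE Trans. Inf. Theory}, vol. 9, 1963.
\bibitem{Castro} R. M. Castro, ``Adaptive sensing performance lower bounds for sparse signal detection and support estimation,'' \emph{Bernoulli}, vol. 20, 2014.
\bibitem{XF23} Y. Xing and G. Fellouris, ``Signal recovery with multistage tests and without sparsity constraints,'' arXiv:2211.02764.
\bibitem{Wang} Z. Wang, N. Ghaddar, B. Zhu, and L. Wang, ``Noisy computing of the threshold function,'' arXiv:2403.07227.
\bibitem{GLX} Y. Gu, X. Li, and Y. Xu, ``Tight bounds for noisy computation of high-influence functions, connectivity, and threshold,'' arXiv:2502.04632.
\bibitem{CZ} K. Cohen and Q. Zhao, ``Active hypothesis testing for anomaly detection,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{SF} Y. Song and G. Fellouris, ``Asymptotically optimal, sequential, multiple testing procedures with prior information on the number of signals,'' \emph{Electron. J. Stat.}, vol. 11, 2017.
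\bibitem{XF26} Y. Xing and G. Fellouris, ``Active sequential signal detection with asynchronous decisions,'' arXiv:2604.04755.
\bibitem{TFM} A. Tsopelakos, G. Fellouris, and O. Milenkovic, ``Sequential anomaly identification with sampling constraints for composite hypotheses,'' arXiv:2611.10921.
\bibitem{NV} S. Nitinawarat and V. V. Veeravalli, ``Universal scheme for optimal search and stop,'' arXiv:1412.4870.
\bibitem{LS} J. Liu and Y. Song, ``Sequential multiple testing: A second-order asymptotic analysis,'' arXiv:2603.04685.
\bibitem{Lorden} G. Lorden, ``Nearly-optimal sequential tests for finitely many parameter values,'' \emph{Ann. Statist.}, vol. 5, 1977.
\bibitem{Siegmund} D. Siegmund, \emph{Sequential Analysis: Tests and Confidence Intervals}. Springer, 1985.
\bibitem{LT} Y. Li and V. Y. F. Tan, ``Second-order asymptotics of sequential hypothesis testing,'' arXiv:2001.04598.
\bibitem{LFH} Z. Li, W. Fan, and L. J. Hong, ``The (surprising) sample optimality of greedy procedures for large-scale ranking and selection,'' arXiv:2303.02951.
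\bibitem{PPV} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Feedback in the non-asymptotic regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{Meyer} P.-A. Meyer, ``D\'emonstration simplifi\'ee d'un th\'eor\`eme de Knight,'' in \emph{S\'eminaire de Probabilit\'es V}. Springer, 1971.
\end{thebibliography}

\appendices

\section{Proof of Lemma \ref{lem:m}}\label{app:one}
We treat $m_0$; the statements for $m_1$ are mirror images. Let $\rho=\E_0e^{\ell/2}=\E_1e^{-\ell/2}<1$. The maximal inequality for the martingale $e^{L_t}$ and Markov's inequality give
\begin{equation}\label{eq:tails}
\P_0\big(\sup_tL_t\ge z\big)\le e^{-z},\qquad \P_0(L_t\ge-z)\le e^{z/2}\rho^t .
\end{equation}
In particular $\E_0\tau_a\le C(1+a)$ for $a\ge0$. If $\E_0\tau<\infty$, then $\P_1(\tau<\infty)=\E_0e^{L_\tau}$. Taking the infimum over such $\tau$, define
\[
h(x)=\inf_\tau\E_0\big[\tau+e^{x+L_\tau}\big]=\inf_{\beta>0}\{m_0(\beta)+e^x\beta\}.
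\]

\begin{lem}\label{lem:h}
\emph{The one-sided stopping problem.}
\begin{enumerate}
\item[(i)] The overshoots $R_a$, $a>0$, are tight under $\P_0$.
\item[(ii)] The function $h$ is nondecreasing and Lipschitz, and $0\le h(x)\le e^x$.
\item[(iii)] We have $h(x)\le1+\E_0h(x+\ell)$ for all $x$. There is a finite $x_*$ such that equality holds for $x>x_*$, and $h(x)=e^x$ for $x\le x_*$. The rule $\tau_{x-x_*}$ attains $h(x)$.
\item[(iv)] We have $m_0(\beta)\ge h(x)-e^x\beta$ for all $x$ and all $\beta>0$. For $\beta<1$, equality holds for some $x$, and every such $x$ satisfies $c\le e^x\beta\le C$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By the strong Markov property and (\ref{eq:tails}), the expected number of visits of $L$ to any unit interval is at most $\sum_t\P_0(L_t\ge-1)\le C$. Splitting according to the position before the last step gives $\P_0(R_a>y)\le C\sum_{k\ge0}\P_0(\ell<-y-k)$. This tends to zero as $y\to\infty$, since $D_0<\infty$.

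(ii) The rule $\tau=0$ gives $h(x)\le e^x$. Running $\tau_{\log 2}$ first shows that $h(x)\le h(x-\log2)+C$. The function $\phi(y)=h(\log y)$ is an infimum of nondecreasing affine functions, so it is concave and nondecreasing. Its right derivative therefore satisfies $y\phi'(y)\le2(\phi(y)-\phi(y/2))\le C$, and $h$ is Lipschitz.

(iii) Conditioning on the first step gives the Bellman equation $h(x)=\min\{e^x,1+\E_0h(x+\ell)\}$. The function $e^{-x}h(x)$ is continuous and nonincreasing. It equals $1$ for $x\le0$ and tends to $0$ as $x\to\infty$. Hence $\{x:h(x)=e^x\}=(-\infty,x_*]$ for a finite $x_*$. The process $t+h(x+L_t)$, stopped at $\tau_{x-x_*}$, is a martingale whose increments are bounded by $1+C|\ell(Y_t)|$. Optional stopping gives the last claim.

(iv) The inequality follows from the definition of $h$, with equality exactly when $-e^x$ is a subgradient of $m_0$ at $\beta$. Randomization makes $m_0$ convex. A rule feasible for $\beta<1$ has $\P(\tau=0)\le\beta$, so $m_0(\beta)\ge1-\beta>m_0(1)$. The subgradients at $\beta$ are therefore negative, and a suitable $x$ exists.

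For $x'<x$ we have $(e^x-e^{x'})\beta\le h(x)-h(x')\le C(x-x')$, so $e^x\beta\le C$. For $x'>x$, let $\beta'=\E_0e^{L_\tau}$ with $\tau=\tau_{x'-x_*}$. By (iii),
\[
(e^{x'}-e^x)\beta'\le h(x')-h(x)\le(e^{x'}-e^x)\beta .
\]
Thus $\beta'\le\beta<1$, which forces $x'>x_*$. By (i), $\beta'=e^{x_*-x'}\E_0e^{-R_{x'-x_*}}\ge ce^{-x'}$. Letting $x'\downarrow x$ gives $e^x\beta\ge c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:m}]
By (iv), $c\le-\beta m_0'(\beta)\le C$ almost everywhere on $(0,1)$. Integration gives (\ref{eq:bilip}). Jensen's inequality and Wald's identity give $D_0m_0(\beta)\ge\log(1/\beta)$. The rule $\tau_{\log(1/\beta)}$ is feasible, and $\E_0\tau_a\sim a/D_0$ by the elementary renewal theorem. This proves the first-order statement.

Assume (N) and put $\nu=\E e^{-R}$. For fixed $y$ and $x\to\infty$, the rule $\tau=\tau_{x-y}$ has
\[
\E_0\big[\tau+e^{x+L_\tau}\big]=(x-y+\E R)/D_0+\nu e^y+o(1).
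\]
The choice $y=x_*$ is optimal for every $x$, so it minimizes $\nu e^y-y/D_0$. Hence $e^{x_*}=1/(D_0\nu)$ and $D_0h(x)=x+\kappa_0+\log D_0+1+o(1)$. Maximizing $h(x)-e^x\beta$, as in (iv), gives $D_0m_0(\beta)=\log(1/\beta)+\kappa_0+o(1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}
In this appendix $L_i$ is the log-likelihood ratio of the samples read so far from coordinate $i$, and
\[
w_i=(s/q)e^{L_i}.
\]
A procedure can be run on a support $A$ of any size. Up to any finite stopping time, the law $\P_A$ of its history has density $\prod_{i\in A}e^{L_i}$ with respect to $\P_\emptyset$.

\begin{lem}\label{lem:succ}
\emph{Weights on success.} If a procedure stops almost surely on every support, its final weights satisfy
\[
\E\Big[\1\{\hat\S=\S\}\sum_{i\notin\S}w_i\Big]\le1,\qquad \E\Big[\1\{\hat\S=\S\}\sum_{i\in\S}w_i^{-1}\Big]\le1 .
\]
\end{lem}
\begin{proof}
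For $i\notin A$ we have $\E_A[\1\{\hat\S=A\}e^{L_i}]=\P_{A\cup\{i\}}(\hat\S=A)$. Sum over $|A|=s$ and $i\notin A$. The terms with the same set $A\cup\{i\}$ concern disjoint events, so the sum is at most $\binom n{s+1}=\binom ns\frac q{s+1}$. This gives the first bound. The second is its mirror image.
\end{proof}

\begin{lem}\label{lem:cost}
\emph{Cost of evidence.} Fix any sampling rule and $|x|\le3\log n$. Let $N_0$ count the samples read so far from nulls. There is a variable $\Xi_x\ge0$ with $\E\,\Xi_x^2\le Cn\log^4n$ such that, throughout the first $2n\log^2n$ samples,
\[
N_0+\sum_{i\notin\S}h(x+L_i)\ge q\,h(x)-\Xi_x .
\]
\end{lem}
\begin{proof}
Condition on $\S$. By Lemma~\ref{lem:h}(iii), the left side is a submartingale started at $qh(x)$. Sampling a signal leaves it unchanged. Sampling a null with $x+L_i=y$ changes it by $1+h(y+\ell)-h(y)$, which is at most $1+h(y)+C\ell^+$ in absolute value.

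Let $\Lambda$ be the largest value ever taken by the log-likelihood ratio of a null. Then $h(y)\le C(\log n+\Lambda)$, and $\P(\Lambda\ge\log n+z)\le e^{-z}$ by (\ref{eq:tails}). Also $\E_0(\ell^+)^2\le2\E_0e^\ell=2$. Each increment therefore has second moment at most $C\log^2n$. Let $\Xi_x$ be the largest absolute value of the martingale part of the Doob decomposition over this period, and apply Doob's $L^2$ inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By (\ref{eq:bilip}), $T=O_P(n\log n)$. We may therefore force the given procedure $\Gamma$ to stop after at most $n\log^2n$ samples. It suffices to argue along subsequences, so we assume one of three cases:
\[
\text{(I) $s$ is constant;}\qquad\text{(II) $s\to\infty$ and $s\le\sqrt n$;}\qquad\text{(III) $s>\sqrt n$.}
\]
A statement holds \emph{on success} if the probability that $\hat\S=\S$ and the statement fails tends to zero.

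\smallskip
\emph{Step 1: an auxiliary procedure.}
Let $K=n^{1/8}$. Call coordinate $i$ \emph{low} if $w_i\le K/q$, \emph{high} if $w_i^{-1}\le K/s$, and \emph{settled} if it is one of these. It cannot be both, since $K^2<sq$. By (\ref{eq:tails}) and its mirror image,
\begin{equation}\label{eq:ever}
\P_0(\text{ever high})\le K/q,\qquad\P_1(\text{ever low})\le K/s .
\end{equation}
The procedure $\Gamma^+$ first samples every coordinate until it is settled; the end of this phase is time $0$. Afterwards time counts \emph{moves}. A move reads one sample of a coordinate and then continues until that coordinate is settled again. The procedure $\Gamma^+$ simulates $\Gamma$, making a move on coordinate $i$ whenever $\Gamma$ asks for a sample of $i$ that has not yet been read. Let $t_*$ be the time at which $\Gamma$ stops, and let $N^+$ be the number of samples that $\Gamma^+$ has read by then. After $t_*$, $\Gamma^+$ makes moves on all coordinates in cyclic order forever.

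We claim that
\begin{equation}\label{eq:extra}
N^+\le N+n/\log n\quad\text{on success.}
\end{equation}
Extra samples are read only from coordinates that are unsettled at the final weights of $\Gamma$. Their number is at most
\[
\frac qK\sum_{i\notin\S}w_i+\frac sK\sum_{i\in\S}w_i^{-1},
\]
which by Lemma~\ref{lem:succ} is at most $n/\sqrt K$ on success. By (\ref{eq:tails}) and its mirror image, with probability tending to one every coordinate is settled at every sample size beyond $\log^2n$. Then each coordinate receives at most $\lceil\log^2n\rceil$ extra samples, and (\ref{eq:extra}) follows.

\smallskip
\emph{Step 2: two pools.}
Let $\U_t$ be the set of coordinates that are low at all times $0,\dots,t$. Let $\V_t$ be the set of those that are high at all these times. Put
\[
U_t=\sum_{i\in\U_t}w_i,\qquad V_t=\sum_{i\in\V_t}w_i^{-1},\qquad X_t=|\U_t\cap\S|,\qquad Z_t=|\V_t\setminus\S| .
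\]
The counts $X_t$ and $Z_t$ are nonincreasing. A move changes $U_t$ by at most $K/q$, and $V_t$ by at most $K/s$. Fix $u,v>0$, with $u<s$ in case (I), and let
\[
\sigma=\inf\{t:U_t\le u\},\qquad\sigma'=\inf\{t:V_t\le v\}.
\]
These are stopping times of the observed history. They are almost surely finite on every support, since $L_i\to-\infty$ for nulls and $L_i\to+\infty$ for signals. With $\min\emptyset=\infty$, define
\[
U^*=\min\{U_t:X_t>0\},\qquad V^*=\min\{V_t:Z_t>0\}.
\]
Monotonicity of the counts gives
\begin{equation}\label{eq:events}
\{U^*>u\}=\{X_\sigma=0\},\qquad\{V^*>v\}=\{Z_{\sigma'}=0\}.
\end{equation}

Let $\P^{(r)}$ be the law obtained by running the same procedure $\Gamma^+$ on a uniform support of size $r$, where $r-s$ is fixed. We show that $\P^{(r)}(U_0>u)\to1$. If $s\le K$, all coordinates are low before any sample is read, and $U_0=ns/q>s$. If $s>K$, then by Lemma~\ref{lem:h}(i) and (\ref{eq:ever}) each null independently has probability at least $1/2$ of being low at time $0$ with $w_i\ge cK/q$. So $U_0\ge cK$ with probability tending to one.

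It follows that $U_\sigma\to u$ in $\P^{(r)}$-probability. The signals contribute at most $X_0K/q$ to $U_\sigma$, and by (\ref{eq:ever}) this has mean at most $rK^2/(sq)\to0$. Let $e_j$ be the $j$th elementary symmetric polynomial. For nonnegative numbers that are at most $\omega$ and have sum $z$, we have $0\le z^j-j!\,e_j\le\binom j2\omega z^{j-1}$. Consequently
\begin{equation}\label{eq:ej}
W_j:=e_j\big(w_i(\sigma):i\in\U_\sigma\setminus\S\big)\to u^j/j!\quad\text{in $\P^{(r)}$-probability,}\qquad 0\le W_j\le u^j/j! .
\end{equation}
In case (III) we have $K^2/s\to0$, so the mirror argument applies and gives
\begin{equation}\label{eq:ek}
W_k':=e_k\big(w_i^{-1}(\sigma'):i\in\V_{\sigma'}\cap\S\big)\to v^k/k!\quad\text{in $\P^{(r)}$-probability,}\qquad 0\le W'_k\le v^k/k! .
\end{equation}

\smallskip
\emph{Step 3: the law of $(U^*,V^*)$.}
Let $\varphi\ge0$ be a function of the history up to $\sigma$ and of $\S\setminus\U_\sigma$. For $j\le r$,
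\begin{equation}\label{eq:flip}
\E^{(r)}\Big[\varphi\binom{X_\sigma}j\Big]=\frac{\binom n{r-j}}{\binom nr}\Big(\frac qs\Big)^j\,\E^{(r-j)}[\varphi\,W_j].
\end{equation}
Indeed, the left side equals
\[
\binom nr^{-1}\E_\emptyset\sum_{|A|=r}\ \sum_{J\subset A\cap\U_\sigma,\ |J|=j}\varphi\prod_{i\in A}e^{L_i(\sigma)} .
\]
Reindex by $A'=A\setminus J$ and $J\subset\U_\sigma\setminus A'$. Replacing $A$ by $A'$ does not change $\varphi$, and the sum over $J$ of $\prod_{i\in J}e^{L_i(\sigma)}$ is $(q/s)^jW_j$ computed for the support $A'$. This proves (\ref{eq:flip}). In the same way, if $\varphi\ge0$ is a function of the history up to $\sigma'$ and of $\S\setminus\V_{\sigma'}$, then
\begin{equation}\label{eq:flip2}
\E^{(r)}\Big[\varphi\binom{Z_{\sigma'}}k\Big]=\frac{\binom n{r+k}}{\binom nr}\Big(\frac sq\Big)^k\,\E^{(r+k)}[\varphi\,W'_k].
\end{equation}
The prefactor in (\ref{eq:flip}) is asymptotic to $r(r-1)\cdots(r-j+1)/s^j$. If $s\to\infty$, both prefactors tend to $1$.

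Take $\varphi=1$ in (\ref{eq:flip}) and use (\ref{eq:ej}). In case (I), $\E\binom{X_\sigma}j\to\binom sj(u/s)^j$, so $\P(X_\sigma=0)\to(1-u/s)^s$. In cases (II) and (III), $\E^{(r)}\binom{X_\sigma}j\to u^j/j!$. Thus $X_\sigma$ is asymptotically Poisson with mean $u$, and each of its moments is bounded under each $\P^{(r)}$. By (\ref{eq:events}), in all three cases $U^*$ has the same limit law as $sB_0$.

In case (III) we also need the joint law. The function $\varphi=\binom{X_\sigma}j\1\{\sigma\le\sigma'\}$ is allowed in (\ref{eq:flip2}), because $\U_\sigma\subset\U_0$ is disjoint from $\V_{\sigma'}\subset\V_0$. It is bounded in $L^2(\P^{(s+k)})$, so by (\ref{eq:ek}) and the Cauchy--Schwarz inequality we may replace $W'_k$ by its limit. We then apply (\ref{eq:flip}) with $\varphi=\1\{\sigma\le\sigma'\}$, which is determined at time $\sigma$. This gives
\begin{align*}
\E\Big[\binom{X_\sigma}j\binom{Z_{\sigma'}}k;\ \sigma\le\sigma'\Big]
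&=\frac{v^k}{k!}\,\E^{(s+k)}\Big[\binom{X_\sigma}j;\ \sigma\le\sigma'\Big]+o(1)\\
&=\frac{u^jv^k}{j!\,k!}\,\P^{(s+k-j)}(\sigma\le\sigma')+o(1).
\end{align*}
On $\{\sigma'<\sigma\}$, use the two identities in the opposite order. The result is the same formula with $\P^{(s+k-j)}(\sigma'<\sigma)$. The two probabilities refer to the same measure, so they sum to one, and
\[
\E\Big[\binom{X_\sigma}j\binom{Z_{\sigma'}}k\Big]\to\frac{u^jv^k}{j!\,k!}.
\]
By the method of moments, $X_\sigma$ and $Z_{\sigma'}$ converge to independent Poisson variables. Hence $\P(U^*>u,V^*>v)\to e^{-u-v}$, and $(U^*,V^*)$ has the same limit law as $(sB_0,qB_1)$.

\smallskip
\emph{Step 4: counting samples.}
A low signal has $w_i^{-1}\ge q/K$. Lemma~\ref{lem:succ}, applied to $\Gamma^+$ stopped at $t_*$, therefore gives $\P(\hat\S=\S,\,X_{t_*}>0)\le K/q$. By Step 3, $U^*$ is finite with probability tending to one. So on success $U^*=U_t$ for some $t<t_*$, and by (\ref{eq:extra}) at most $2n\log^2n$ samples have been read at that time.

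Apply Lemma~\ref{lem:cost} to $\Gamma^+$ for every $x$ in a grid of mesh $1/\log n$ in $[-3\log n,3\log n]$. With probability tending to one, the following all hold: every $\Xi_x$ is at most $n/\log n$; $\Lambda\le2\log n$; and, by (\ref{eq:ever}), at most $K^2$ nulls are ever high. A null outside $\U_t$ has been high, so these nulls contribute at most $CK^2\log n$ to $\sum_{i\notin\S}h(x+L_i)$. Since $h(y)\le e^y$, the nulls in $\U_t$ contribute at most $e^xqU^*/s$. Hence, on success, the number $N_0^+$ of samples read from nulls by time $t_*$ satisfies
\[
N_0^+\ge q\max_{x\in\text{grid}}\{h(x)-e^xU^*/s\}-Cn/\log n .
\]
By Step 3, $U^*/s\ge n^{-2}$ with probability tending to one. If $n^{-2}\le U^*/s<1$, the maximizer in Lemma~\ref{lem:h}(iv) lies in the range of the grid, and rounding it changes the value by $O(1/\log n)$. If $U^*/s\ge1$, then $m_0(U^*/s)=0$. In either case,
\begin{equation}\label{eq:N0}
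N_0^+\ge q\,m_0(U^*/s)-Cn/\log n\quad\text{on success.}
\end{equation}
In case (III), where $K/s\to0$, the mirror argument shows that on success at least $s\,m_1(V^*/q)-Cn/\log n$ samples are read from signals by time $t_*$.

Sequences with the same limit law can be coupled so that their difference tends to zero in probability. By Step 3 we can thus enlarge the probability space and define $(B_0,B_1)$ so that $\log(U^*/(sB_0))\to0$ in probability, and in case (III) also $\log(V^*/(qB_1))\to0$. By (\ref{eq:bilip}), replacing $U^*/s$ by $B_0$ and $V^*/q$ by $B_1$ changes the bounds by $o_P(n)$. In cases (I) and (II), $s\,m_1(B_1)=O_P(\sqrt n\log n)$ is negligible. The theorem now follows from (\ref{eq:extra}), (\ref{eq:N0}) and, in case (III), the bound for signals.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{app:upper}
For later use we allow any sequence of scores $f=f_n$ such that
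\begin{equation}\label{eq:valid}
\E_0e^{f}\le1,\qquad\E_1e^{-f}\le1,\qquad\varepsilon_0\to0,\qquad\text{where }\varepsilon_j=\E_j|f-\ell| .
\end{equation}
The score $f=\ell$ qualifies, with $\varepsilon_0=\varepsilon_1=0$. Under (\ref{eq:valid}), $f\to\ell$ in probability under both $P_0$ and $P_1$. The variables $e^{f/2}$ and $e^{-f/2}$ are bounded in $L^2(P_0)$ and $L^2(P_1)$, respectively. Hence, for large $n$,
\begin{equation}\label{eq:rho}
\max\{\E_0e^{f/2},\ \E_1e^{-f/2}\}\le(1+\rho)/2<1 .
\end{equation}
For one coordinate with offset $\xi$, let $F(t)$ be the sum of its first $t$ scores. Put
\[
\tau(a)=\inf\{t\ge0:F(t)\le\xi-a\},\qquad\tau'(b)=\inf\{t\ge0:F(t)\ge b-\xi\},
\]
and let $\mu(a)=\E_0\tau(a)$, $\beta(a)=\P_1(\tau(a)<\infty)$ and $\alpha(b)=\P_0(\tau'(b)<\infty)$. As in (\ref{eq:tails}), the bounds (\ref{eq:valid}) and (\ref{eq:rho}) give, for $a,b\ge0$,
\begin{equation}\label{eq:crude}
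\E_0\tau(a)^2\le C(1+a)^2,\quad\E_1\tau'(b)^2\le C(1+b)^2,\quad\beta(a)\le e^{\zeta-a},\quad\alpha(b)\le e^{\zeta-b}.
\end{equation}

\begin{lem}\label{lem:eff}
\emph{Efficiency of every threshold.} For large $n$ and all $a\ge0$ with $\beta(a)>0$,
\[
\mu(a+\zeta^2)\le m_0(\beta(a))+C\zeta+C\varepsilon_0(1+a).
\]
\end{lem}
\begin{proof}
Let $x=a+x_*$ and $\Phi_t=x-\xi+F(t)$. Then $\tau=\tau(a)$ is the first time at which $\Phi_t\le x_*$. Before this time, Lemma~\ref{lem:h}(ii) and (iii) show that the conditional $\P_0$-mean of $h(\Phi_{t+1})$ is at most $h(\Phi_t)-1+C\varepsilon_0$. Summing and using Fatou's lemma gives
\begin{equation}\label{eq:lag}
\mu(a)+\E_0e^{\Phi_\tau}\le h(x)+C\varepsilon_0\mu(a).
\end{equation}

The measure $dQ=e^{-f}dP_1$ has mass at most one. Make it a probability measure by placing the missing mass on an extra point that kills the walk. Then $\beta(a)=\E_Q[e^{F(\tau)};\text{ the walk stops before it is killed}]$. The total variation distance between $Q$ and $P_0$ is $\E_0(1-e^{\ell-f})^+\le\varepsilon_0$. Couple the two walks sample by sample. They disagree by the time the $P_0$-walk stops with probability at most $\varepsilon_0\mu(a)$. Since $e^{F(\tau)}\le e^{\zeta-a}$,
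\[
\beta(a)\le\E_0e^{F(\tau)}+e^{\zeta-a}\varepsilon_0\mu(a).
\]
Multiplying by $e^x$ and using $\Phi_\tau\le x_*$ gives $e^x\beta(a)\le\E_0e^{\Phi_\tau}+C\zeta+C\varepsilon_0\mu(a)$. With (\ref{eq:lag}), (\ref{eq:crude}) and Lemma~\ref{lem:h}(iv), this proves the stated bound for $\mu(a)$ in place of $\mu(a+\zeta^2)$.

Finally, let $\psi(y)=\E_0\inf\{t\ge0:F(t)\le-y\}$, so that $\mu(a)=\zeta^{-1}\int_{a-\zeta}^a\psi$. The strong Markov property gives $\psi(y)-\psi(y-\zeta)\le\psi(\zeta)\le C$. Therefore
\[
\mu(a+\zeta^2)-\mu(a)=\zeta^{-1}\int_a^{a+\zeta^2}\big(\psi(y)-\psi(y-\zeta)\big)\,dy\le C\zeta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Condition on $\S$ and define
\[
A_0=\max_{i\in\S}\big(\xi_i-\min_{t\ge0}F_i(t)\big),\qquad A_1=\max_{i\notin\S}\big(\xi_i+\max_{t\ge0}F_i(t)\big).
\]
The extrema are attained, by (\ref{eq:rho}). The $s$ variables in the first maximum are independent, and their common tail function is $\beta(\cdot)$, which is continuous because of the offsets. Hence $B_0:=\beta(A_0)$ is the minimum of $s$ independent uniform variables. Likewise $B_1:=\alpha(A_1)$ is the minimum of $q$ of them, and it is independent of $B_0$. By (\ref{eq:crude}), $A_j\le\zeta+\log(1/B_j)$, so $\E A_0\le C\log(2s)$ and $\E A_1\le C\log n$. Also $\P(A_1\ge1)\to1$. Indeed, $\P_0(L_t>1)>0$ for some fixed $t$ and $f\to\ell$ in probability, so $\alpha(1)\ge c$ for large $n$.

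The continuation intervals in Alg.~\ref{alg:BT} are nested. After a pass with parameters $(a,b)$, coordinate $i$ has therefore been sampled $\min\{\tau_i(a),\tau_i'(b)\}$ times. If $a>A_0$, then $H\supset\S$ and $a$ is not increased. So $a\le A_0+\zeta^2$ always. If $b>A_1$, then $H\subset\S$.

Since $a$ is increased only finitely often, there is a first pass with $b>A_1$ and $|H|\ge s$. In this pass $H=\S$, and every later pass with $|H|=s$ also has $H=\S$. Before this pass, $b$ was increased only from values at most $A_1$. Thus, on $\{A_1\ge1\}$,
\begin{equation}\label{eq:path}
N^\circ\le\Sigma_0+\Sigma_1,\qquad\Sigma_0=\sum_{i\notin\S}\tau_i(A_0+\zeta^2),\qquad\Sigma_1=\sum_{i\in\S}\tau'_i(A_1+\zeta^2).
\end{equation}
The nulls are independent of $A_0$, and the signals are independent of $A_1$. By (\ref{eq:crude}) and Chebyshev's inequality, each $\Sigma_j$ is within $O_P(\sqrt n\log n)$ of its conditional mean given $A_j$. Lemma~\ref{lem:eff} and its mirror image now give
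\begin{align}
\Sigma_0&\le q\,m_0(B_0)+O_P\big(\varepsilon_0n\log(2s)\big)+o_P(n),\label{eq:S0}\\
\Sigma_1&\le s\,m_1(B_1)+O_P(\varepsilon_1s\log n)+o_P(n).\label{eq:S1}
\end{align}
Taking $f=\ell$ proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:mean}}\label{app:mean}
\begin{proof}
Put $T_0=q\,m_0(B_0)$. Since $s\log n=o(n)$, we have $\E T_0=n\,\E m_0(B_0)+o(n)$.

\emph{Upper bound.} Run Alg.~\ref{alg:BT} with $b$ fixed at $3\log n$. Stop at the first pass with $|H|\ge s$, and output $H$. This is correct unless $A_1\ge b$, which has probability at most $2n^{-2}$ by (\ref{eq:crude}). As before, $a\le A_0+\zeta^2$ throughout. For any score satisfying (\ref{eq:valid}), Lemma~\ref{lem:eff} and (\ref{eq:crude}) give
\begin{equation}\label{eq:EN}
\E N\le q\,\E\mu(A_0+\zeta^2)+Cs\log n\le\E T_0+C\varepsilon_0n\log(2s)+o(n).
\end{equation}
Take $f=\ell$. With probability $\delta-n^{-3/2}$ stop without reading a sample, and otherwise run this procedure. The error probability is at most $\delta$, and the expected number of samples is at most $(1-\delta)\E T_0+o(n)$.

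\emph{Lower bound.} Take any procedures with $\P_e\le\delta$, and define $B_0$ by Thm.~\ref{thm:lower}. Then
\[
\Theta=\1\{\hat\S=\S\}\,(T_0-N)^+/n
\]
tends to zero in probability. We show that $\Theta$ is bounded in $L^2$.

By Lemma~\ref{lem:h}(ii) and (iv), $|m_0(\beta)-h(\log(1/\beta))|\le C$ on $(0,1)$. Hence
\begin{equation}\label{eq:T0}
|T_0-qh(\log s)|/n\le C\big(1+|\log(sB_0)|\big),
\end{equation}
and the right side is bounded in $L^2$. It remains to bound $\1\{\hat\S=\S\}(qh(\log s)-N)^+/n$. This vanishes when $N>n\log^2n$, so we may truncate the procedure there. Lemma~\ref{lem:h}(ii) implies $h(y)\le Ce^{y/2}$. Lemma~\ref{lem:cost} and the Cauchy--Schwarz inequality then give
\[
qh(\log s)-N\le C\sum_{i\notin\S}\sqrt{qw_i}+\Xi_{\log s}\le Cq\Big(\sum_{i\notin\S}w_i\Big)^{1/2}+\Xi_{\log s}.
\]
The required $L^2$ bound follows from Lemma~\ref{lem:succ}.

Thus $\E\Theta\to0$. By (\ref{eq:T0}), $\mathrm{var}(T_0)\le Cn^2$. Therefore
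\[
\E N\ge\E[T_0;\hat\S=\S]-o(n)\ge(1-\delta)\E T_0-\sqrt{\delta\,\mathrm{var}(T_0)}-o(n)=(1-\delta)\E T_0-o(n).
\]

Finally, under (N) the function $D_0m_0(\beta)-\log(1/\beta)$ is bounded on $(0,1]$ and tends to $\kappa_0$ as $\beta\to0$. The last formula of the theorem follows from $\E\log(1/B_0)=\sum_{j=1}^s1/j=\log s+\gamma+o(1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:blind}}\label{app:blind}
\begin{proof}
\emph{Step 1: the pilot finds a null and a signal.}
By Hoeffding's inequality and a union bound over sets of cells, the empirical law $\hat Q$ of $t$ samples from a law $Q$ satisfies
\[
\P\big(d(\hat Q,Q)>1/g\big)\le2^ge^{-2t/g^2}.
\]
For large $n$ this is at most $e^{-n^{1/4}}$ when $t=\lceil\sqrt n\rceil$, and at most $4^{-r}$ when $t=rg^4$. Since $g\to\infty$, $d(P_0,P_1)$ converges to the total variation distance between $P_0$ and $P_1$. So $d(P_0,P_1)>12/g$ for large $n$.

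Suppose the reference is within $1/g$ of the law of coordinate $1$. A drawn coordinate with that same law survives round $r$ with probability at most $4^{-r}$. It therefore costs at most $2g^4$ samples on average, and it survives all rounds with probability at most $4^{-\log^2n}$. A coordinate with the other law costs at most $Cg^4\log^4n$ samples, and it survives with probability at least $1-\sum_r4^{-r}=2/3$.

At least a fraction $s/n$ of the coordinates have the other law. So the expected number of draws is at most $3n/(2s)$, and on average at most $3/2$ of them have the other law. The expected cost of the pilot is thus
\[
O\big(n/\sqrt s+\sqrt n\log^4n\big)=o(n).
\]
The survivor has the same law as coordinate $1$ with probability at most $2n\cdot4^{-\log^2n}$.

A sample from a uniform coordinate has law $\bar P=(qP_0+sP_1)/n$. Since $s\le n/3$,
\[
d(\bar P,P_1)-d(\bar P,P_0)\ge d(P_0,P_1)/3>4/g .
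\]
The labels in the third pilot step are therefore correct when its three empirical laws are accurate to $1/g$. Hoeffding's inequality also bounds the errors on the cells of $\Pi_k$. We obtain an event $\mathcal G$ of probability $1-o(n^{-3})$ on which the reference is accurate, the labels are correct, and $|\hat P_j(\Delta)-P_j(\Delta)|\le\eta^2$ for all $\Delta\in\Pi_k$ and $j=0,1$.

\smallskip
\emph{Step 2: the learned score satisfies (\ref{eq:valid}).}
All bounds in this step are uniform on $\mathcal G$. By martingale convergence, $e^{\ell_k}=\E_0[e^\ell\mid\Pi_k]\to e^\ell$ almost surely. Moreover $\E_0[\ell\mid\Pi_k]\le\ell_k\le\E_0[e^\ell\mid\Pi_k]$, and both outer sequences are uniformly integrable. Hence $\E_0|\ell_k-\ell|\to0$.

Write $p_0,p_1$ for the probabilities of a cell, and let $\bar\ell=\log\frac{p_1+\eta}{p_0+\eta}$ on that cell. On $\mathcal G$ we have $|f-\theta\bar\ell|\le3\eta$. Put $z=(\log n)/40$. On cells with $\ell_k\ge-z$,
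\[
|\bar\ell-\ell_k|\le\eta/\min\{p_0,p_1\}\le\eta n^{1/40}/p_0 ,
\]
so these cells contribute at most $k\eta n^{1/40}\le2n^{-1/40}$ to $\E_0|\bar\ell-\ell_k|$. Since $\bar\ell$ lies between $0$ and $\ell_k$, on the other cells
\[
|\bar\ell-\ell_k|\le|\ell_k|\le2|\ell_k-\ell|+|\ell|\,\1\{|\ell|>z/2\}.
\]
Together with $\E_0|\bar\ell|\le\E_0|\ell_k|\le C$, this gives
\begin{equation}\label{eq:eps}
\varepsilon_0\le Cn^{-1/40}+3\,\E_0|\ell_k-\ell|+\E_0\big[|\ell|;\ |\ell|>z/2\big]\to0 .
\end{equation}
For a regular pair, each term of (\ref{eq:eps}) is $o(1/\log n)$, and the mirror argument gives $\varepsilon_1=o(1/\log n)$.

Next, $\E_0e^{\bar\ell}\le1+k\eta$ and $\bar\ell\to\ell$ in probability, so $\E_0e^{\bar\ell/2}\to\rho<1$. Convexity of $\lambda\mapsto\E_0e^{\lambda\bar\ell}$ on $[1/2,1]$ gives, for large $n$,
\[
\E_0e^f\le e^{3\eta}\Big((2\theta-1)(1+k\eta)+2(1-\theta)\,\E_0e^{\bar\ell/2}\Big)\le e^{3\eta}\big(1+2n^{-1/20}-cn^{-1/40}\big)\le1 .
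\]
By absolute continuity $\bar\ell\to\ell$ also in $P_1$-probability, and the same argument gives $\E_1e^{-f}\le1$.

\smallskip
\emph{Step 3: conclusion.}
The main stage uses fresh samples, so Appendix~\ref{app:upper} applies conditionally on any pilot outcome in $\mathcal G$.

For (a), Lemma~\ref{lem:m}, (\ref{eq:S0}) and (\ref{eq:eps}) give $\Sigma_0\le(1+o_P(1))\,n\log(s)/D_0$. By (\ref{eq:crude}), $\Sigma_1=O_P(s\log n)=o_P(n\log s)$. The pilot costs $o_P(n)$, so $\P(N^\circ\le mn)\to1$. None of these bounds uses $D_1<\infty$.

For (b), the terms involving $\varepsilon_0$ and $\varepsilon_1$ in (\ref{eq:S0}) and (\ref{eq:S1}) are $o_P(n)$, which proves the first claim. For the second, follow the pilot by the procedure with $b=3\log n$ from Appendix~\ref{app:mean}, and abort if $n^3$ samples have been read in total. By Step 1 and (\ref{eq:EN}), $\E[N;\mathcal G]\le\E T_0+o(n)=O(n\log n)$. The complement of $\mathcal G$ adds $o(1)$ to $\E N$. By Markov's inequality, an abort on $\mathcal G$ has probability $O(n^{-2}\log n)$, so the total error probability is at most $n^{-3/2}$ for large $n$. Stopping at the outset with probability $\delta-n^{-3/2}$ then gives $\P_e\le\delta$ and $\E N/n\le m^*(\delta)+o(1)$.
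\end{proof}

\end{document}
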